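\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\tsched}{\mathfrak{T}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\wgt}{\mathit{wgt}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\PE}{\mathit{PE}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\spike}{\mathit{sp}}
\newcommand{\out}{\mathit{out}}
\newcommand{\code}{\mathit{code}}
\newcommand{\topp}{\mathit{top}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

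\title{Optimal Schedulers in Markov Decision Processes with Integer Weights: Always Computable, Arbitrarily Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
To maximize the partial or conditional expected accumulated weight in a finite Markov decision process (MDP) with integer weights, a scheduler needs to know only the current state and the accumulated weight. It has been open how complicated the dependence on the weight can be. We show that it is exactly as complicated as a computable function.
First, every MDP with a finite optimal value has a computable optimal scheduler, and the optimal values of a fixed MDP can be compared exactly with each other and with rational thresholds. The algorithms use finitely many constants that depend on the MDP.
Second, every computable function from weights to actions is the only optimal behavior in some state of an MDP with weights in $\{-1,0,1\}$. Hence optimal schedulers obey no computable time bound.
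Both results carry over to termination probabilities in one-counter MDPs. In one-counter stochastic games, each player who has an optimal strategy has a computable one. With two counters, this fails already for MDPs.
\end{abstract}

\section{Introduction}

The stochastic shortest path problem asks for a scheduler of a Markov decision process (MDP) that optimizes the expected weight accumulated on the way to a goal state. If the goal has to be reached almost surely, memoryless schedulers suffice and can be found by linear programming \cite{BT91,BBDGS18}. Two variants drop this requirement. The \emph{partial expectation} gives weight $0$ to the paths that miss the goal, and the \emph{conditional expectation} conditions on reaching it. In both, the best decision depends on the weight accumulated so far.

For non-negative weights, this dependence ends at a saturation point, so finite memory is enough \cite{CFKPS13,BKKW17}. Piribauer and Baier \cite{PB19} showed that integer weights behave differently. The optimal values can be irrational, although they can be approximated. Optimal schedulers exist that are functions of the state and the accumulated weight, but they may need infinite memory. The existence proof is a compactness argument and says nothing more about these functions. Piribauer and Baier asked whether they can be taken to be periodic and, more generally, how far the class of schedulers needed for optimization can be restricted.

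The same question arises for one-counter MDPs and games, in which the probability of reaching counter value $0$ is optimized \cite{BBEKW10,BBEK13}. Guilmant, Luca, Mayr, Ouaknine and Worrell \cite{GLMOW26} recently refuted periodicity, already for solvency games, which have a single control state. Their aperiodic strategy can still be evaluated in polynomial time. In the other direction, they left open whether optimal strategies are computable at all. The obstacle is that approximations cannot detect ties.

\begin{example}\label{ex:ties}
Consider a countable MDP with a state for each Turing machine $T$. In this state, action $\alpha$ has value $1/2$. Action $\beta$ has value $1/2+2^{-t}$ if $T$ accepts after $t\geq1$ steps, $1/2-2^{-t}$ if $T$ rejects after $t$ steps, and $1/2$ if $T$ does not halt. All values can be approximated to any precision. Yet an optimal scheduler separates the accepting from the rejecting machines, so it is not computable.
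\end{example}

The purpose of this paper is to determine the class of optimal schedulers exactly. We show that a finite MDP with one weight function can force any computable behavior, but that it cannot reproduce Example~\ref{ex:ties}.

\para{Contributions.}
Our main result holds for partial and for conditional expectations.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Every MDP with integer weights and a finite optimal value has a computable optimal scheduler that is weight-based and deterministic.
\item[(b)] Let $A$ be a finite set and let $\varphi\colon\ZZ\to A$ be computable. There is an MDP with weights in $\{-1,0,1\}$, a finite optimal value, and a state $c$ with the following property. Every optimal scheduler reaches $c$ with each weight $w\in\ZZ$ with positive probability, and then chooses $\varphi(w)$.
\end{enumerate}
\end{theorem}

For part (a), we prove that the infinitely many optimal values of an MDP span a finite-dimensional vector space over $\QQ$, in which their coordinates are computable (Section~\ref{sec:values}). So ties are decidable, and so is the threshold problem of each fixed MDP. Section~\ref{sec:existence} derives the scheduler. Part (b) is proved in Section~\ref{sec:realization}, in a stronger form that also prescribes the ties and bounds the number of states in terms of $|A|$.

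Section~\ref{sec:counter} transfers both parts to one-counter MDPs, and the first part to both players of one-counter stochastic games. It also shows that Theorem~\ref{thm:main}(a) is best possible in two respects. It fails with two counters. And it is necessarily non-uniform: a program for an optimal scheduler exists, but cannot be computed from the MDP.

\para{Related work.}
We use the finiteness and approximation results of \cite{PB19} and \cite{BBEK13} as black boxes. When the MDP is part of the input, the threshold problems are Positivity-hard \cite{PB24}; our decidability results concern a fixed MDP.
For solvency games \cite{BKSV08}, periodicity was conjectured in \cite{Kucera12}. Besides refuting this, \cite{GLMOW26} shows that an optimal strategy is computable if it is unique or if all gains are at most $1$. Our upper bound needs neither assumption and allows any number of control states and a second player. Our lower bound uses several control states and makes no claim about solvency games. Ties as an obstacle to computing optimal policies also appear in \cite{LH15}. Our rank argument can be seen as a linear analogue of the classical fact that the members of a finite $\Pi^0_1$ class are computable (see \cite{JS72}).

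The proof of part (b) builds on three known ideas. Piribauer and Baier \cite{PB24} encode a linear recurrence in the difference of two optimal values, and use an initial gadget that produces every weight. Balaji et al.\ \cite{BKNPS19} simulate programs with maximum and subtraction by value iteration, using a common offset. Siegelmann and Sontag \cite{SS95} implement stacks by piecewise linear maps. We add a mechanism that sends the results of arbitrarily long computations back to the weights at which they are needed.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{PB19}; see \cite{Puterman} for background.

\para{Markov decision processes.}
An MDP $\cM=(S,\Act,P,\sinit,\wgt)$ has finite sets of states and actions, rational transition probabilities $P(s,\alpha,t)$, and weights $\wgt(s,\alpha)\in\ZZ$. Each state $s$ is reachable from $\sinit$ and has a non-empty set $\Act(s)$ of enabled actions. There is a state $\goal$, and the states that cannot reach it are merged into a state $\fail$. Both are absorbing and loop with weight $0$. We fix an integer $W\geq1$ that bounds the absolute values of the weights. An \emph{end component} is a strongly connected sub-MDP. It is \emph{positively weight-divergent} if some scheduler that stays inside it almost surely exceeds every bound on the accumulated weight.

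\para{Schedulers and computability.}
A \emph{scheduler} maps finite paths to distributions over enabled actions. It is \emph{weight-based and deterministic} (WD) if it is given by a function from state-weight pairs to actions. A sequence of reals is \emph{computable} if an algorithm, given $n$ and $k$, returns a rational within $2^{-k}$ of the $n$th term. A scheduler is computable if its probabilities are computable from the path in this sense. For a WD-scheduler, this means that the function $S\times\ZZ\to\Act$ is computable.

\para{Partial and conditional expectations.}
For a \emph{bias} $b\in\RR$, the \emph{payoff} of a path is its accumulated weight plus $b$ if it reaches $\goal$, and $0$ otherwise. The partial expectation $\PE^\sched_s[b]$ is the expected payoff from $s$ under $\sched$. We omit $b=0$. If $\Pr^\sched_s(\Diamond\goal)>0$, the conditional expectation is $\CE^\sched_s=\PE^\sched_s/\Pr^\sched_s(\Diamond\goal)$, and
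\begin{equation}\label{eq:bias}
\PE^\sched_s[-\theta]=\Pr\nolimits^\sched_s(\Diamond\goal)\cdot(\CE^\sched_s-\theta)\qquad\text{for all }\theta\in\RR.
\end{equation}
The suprema over all schedulers are $\PE^{\sup}_s[b]$ and $\CE^{\sup}_s$. A scheduler is \emph{optimal} if it attains the supremum from $\sinit$. Minimization reduces to maximization by negating the weights.

\begin{theorem}[Piribauer, Baier \cite{PB19}]\label{thm:PB}
\begin{enumerate}
\item[(a)] For every $b\in\RR$, the value $\PE^{\sup}_{\sinit}[b]$ is finite if and only if $\cM$ has no positively weight-divergent end component.
\item[(b)] There is an algorithm that approximates $\PE^{\sup}_{\sinit}$ to any given precision in any given MDP in which it is finite.
\item[(c)] If $\CE^{\sup}_{\sinit}$ is finite, then it is a computable real, some scheduler attains it, and $\PE^{\sup}_{\sinit}$ is finite.
\end{enumerate}
\end{theorem}

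\para{Configurations and conserving actions.}
Fix a bias $b$ and assume $\PE^{\sup}_{\sinit}<\infty$. A \emph{configuration} is a pair $(s,w)\in S\times\ZZ$. Its \emph{value} is
\[V(s,w):=\PE^{\sup}_s[w+b].\]
Values are finite: they are below $\infty$ by Theorem~\ref{thm:PB}(a), and every memoryless scheduler has a finite partial expectation. They satisfy $V(\goal,w)=w+b$, $V(\fail,w)=0$, and the Bellman equation
\[V(s,w)=\max_{\alpha\in\Act(s)}\sum_{t\in S}P(s,\alpha,t)\cdot V(t,w+\wgt(s,\alpha)).\]
An action attaining this maximum is \emph{conserving} in $(s,w)$. A \emph{conserving path} uses only such actions. After a path of positive probability, an optimal scheduler chooses only conserving actions, since its continuation could otherwise be improved.

\section{Exact Representation of Optimal Values}\label{sec:values}

In this section and the next, $\cM$ is a fixed MDP with $\PE^{\sup}_{\sinit}<\infty$, and $b$ is a computable real. We first show that the values at small weights are rational linear functions of boundedly many values at larger weights. A rank argument then turns approximations into exact representations.

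The function $V$ is computable. Indeed, a rational bias is reduced to bias $0$ by scaling the weights and adding an initial step, so Theorem~\ref{thm:PB}(b) applies. Moreover, changing the bias by $\varepsilon$ changes the value by at most $\varepsilon$.

\para{Finite windows.}
The next two lemmas are proved in Appendix~\ref{app:windows}. Let $Y\geq0$ be the supremum of the weights of the prefixes of a path.

\begin{lemma}\label{lem:tail}
There is a $K$ with $\Pr^\sched_s(Y\geq nK)\leq2^{-n}$ for all $s$, $\sched$ and $n$. Consequently, $V(s,w)\leq\max(w,0)+C$ for a constant $C$, and $\limsup_{w\to-\infty}V(s,w)\leq0$.
\end{lemma}

Define the \emph{window} $I_n$ and its \emph{border} $B_n$ by
\[I_n:=\{(s,w): |w|<nW\},\qquad B_n:=\{(s,w): nW\leq|w|<(n+1)W\}.\]
A path from $I_n$ \emph{stops} at its first configuration that has state $\goal$ or lies outside $I_n$. In the latter case, this configuration is in $B_n$.

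\begin{lemma}\label{lem:window}
For every $n\geq1$, there is a choice $\tau\colon I_n\to\Act$ of conserving actions such that, for all $x\in I_n$,
\[V(x)=\sum_z\Pr\nolimits^\tau_x(\text{the path stops at }z)\cdot V(z).\]
\end{lemma}

\para{A rank argument.}
The equations of Lemma~\ref{lem:window} express each border in terms of the next one. They cannot simply be solved for the next border, because their matrices may be singular and we do not know which $\tau$ is correct. The following lemma overcomes both problems.

\begin{lemma}\label{lem:rank}
Let $y_0,y_1,\ldots\in\RR^d$ be a computable sequence. Let $\cA_0,\cA_1,\ldots$ be finite sets of rational $d\times d$ matrices, where $\cA_n$ can be computed from $n$. Suppose that, for every $n$, some $A\in\cA_n$ satisfies $y_n=Ay_{n+1}$.
Then there are a vector $\beta$ of $r\leq d$ computable reals, linearly independent over $\QQ$, and an algorithm that computes from $n$ a rational $d\times r$ matrix $C_n$ with $y_n=C_n\beta$.
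\end{lemma}

\begin{proof}
Call $A\in\cA_n$ \emph{exact} if $y_n=Ay_{n+1}$. For $n<k$, a \emph{product from $n$ to $k$} is a product $A_n\cdots A_{k-1}$ with $A_i\in\cA_i$. It is exact if all its factors are. Let $\rho(n,k)$ be the \emph{largest} rank of an exact product from $n$ to $k$. Adding a factor cannot increase the rank. So $\rho(n,k)$ is non-increasing in $k$ and non-decreasing in $n$. Hence $\rho(n):=\min_{k>n}\rho(n,k)$ is non-decreasing, and it is at most $d$. Fix $m$ and $\rho$ such that $\rho(n)=\rho$ for all $n\geq m$.

Choose among the entries of $y_m$ a basis $\beta$ of their $\QQ$-span. For $n\leq m$, the vector $y_n$ is a rational matrix times $y_m$, so $C_n$ exists. The algorithm stores $m$, $\rho$, the matrices $C_0,\dots,C_m$, and programs for $\beta$. On input $n>m$, it proceeds in three steps.

\emph{Step 1: find $k>n$ with $\rho(n,k)\leq\rho$.}
If a matrix is not exact, sufficiently precise approximations of $y_i-Ay_{i+1}$ show this. In parallel for all $k>n$, discard the matrices that are shown not to be exact. Stop when, for some $k$, all remaining products from $n$ to $k$ have rank at most $\rho$. This happens because $\rho(n)=\rho$. Exact matrices are never discarded, so $k$ is as required.

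\emph{Step 2: list finitely many candidates for $C_n$.}
Consider every product $P$ from $m$ to $n$ and every product $Q$ from $n$ to $k$. If the linear system $T\cdot PQ=Q$ has a solution $T$, compute a rational one and put $TC_m$ on the list.

We claim that some candidate $C$ satisfies $y_n=C\beta$. As $\rho(m,k)\geq\rho(m)=\rho$, there are exact $P$ and $Q$ with $\rk PQ\geq\rho$. By Step 1, $\rk Q\leq\rho$. The row space of $PQ$ is contained in that of $Q$, so the two are equal. Thus the system is solvable for this pair, and every solution $T$ satisfies
\[y_n=Qy_k=TPQy_k=Ty_m=TC_m\beta.\]

\emph{Step 3: select the correct candidate.}
By linear independence, distinct rational matrices $C$ give distinct vectors $C\beta$. So exactly one matrix on the list satisfies $y_n=C\beta$. Approximate $y_n-C\beta$ for all candidates until the others are refuted.
\qed
\end{proof}

\para{Application to optimal values.}

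\begin{theorem}[Exact Representation]\label{thm:exact}
The numbers $1$, $b$ and $V(s,w)$, for $(s,w)\in S\times\ZZ$, span a $\QQ$-vector space of dimension at most $2|S|W+2$. It has a basis of computable reals in which the coordinates of $V(s,w)$ can be computed from $(s,w)$.
\end{theorem}

\begin{proof}
Let $y_n$ list the values $V(s,\pm(nW+j))$ for $s\in S$ and $0\leq j<W$, followed by $1$ and $b$. This is a computable sequence of vectors of dimension $2|S|W+2$, and $y_n$ contains all values on $B_n$.

For any $\tau\colon I_{n+1}\to\Act$, the stopping probabilities are absorption probabilities of a finite Markov chain. They are rational and can be computed. A stopping configuration either lies in $B_{n+1}$ or is of the form $(\goal,w)$ and has value $w\cdot1+b$. Since $B_n\subseteq I_{n+1}$, the right-hand sides in Lemma~\ref{lem:window}, together with two rows that copy $1$ and $b$, define a rational matrix $A_\tau$. For the $\tau$ given by that lemma, $y_n=A_\tau y_{n+1}$. Apply Lemma~\ref{lem:rank}, with $\cA_n$ the set of all $A_\tau$.
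\qed
\end{proof}

\begin{corollary}\label{cor:decide}
For fixed $\cM$ and $b$, the following problems are decidable.
\begin{enumerate}
\item[(a)] Given $(s,w)$, $\theta\in\QQ$ and ${\bowtie}\in\{<,=,>\}$, is $V(s,w)\bowtie\theta$?
\item[(b)] Given $(s,w)$ and $\alpha$, is $\alpha$ conserving in $(s,w)$?
\end{enumerate}
\end{corollary}

\begin{proof}
Both ask for the sign of a rational combination of $1$ and finitely many values. The combination is zero if and only if its coordinates are. Otherwise, its sign is found by approximation.
\qed
\end{proof}

\section{Existence of Computable Optimal Schedulers}\label{sec:existence}

Choosing conserving actions is not enough for optimality: a scheduler might circle forever in an end component of weight $0$ and never collect its payoff. We show that it suffices to make progress towards the set
\[Z:=\{(s,w): s=\goal\text{ or }V(s,w)\leq0\},\]
and that such progress is always possible.

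\begin{lemma}\label{lem:progress}
From every configuration $x$ with $V(x)>0$, some conserving path leads to $\goal$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:window} to $x=(s,w)$ for large $n$. No path under $\tau$ stops at $\goal$. The stopping configurations with negative weight contribute at most $\max(0,\sup_{t,\,w'\leq-nW}V(t,w'))$. Those with positive weight contribute at most $((n+1)W+C)\cdot\sup_\sched\Pr^\sched_s(Y\geq nW-w)$. By Lemma~\ref{lem:tail}, both bounds tend to $0$. So $V(x)\leq0$, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\sched$ be a WD-scheduler that always chooses conserving actions and reaches $Z$ with positive probability from every configuration. Then $\sched$ attains the value from every configuration.
\end{lemma}

\begin{proof}
Let $X_0=(s,w),X_1,\ldots$ be the Markov chain of configurations under $\sched$. Then $V(X_t)$ is a martingale. By Lemma~\ref{lem:tail}, it is bounded above by the integrable variable $|w|+Y+C$. In particular, it converges almost surely.

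Let $x\notin Z$, and fix some $z\in Z$ that is reachable from $x$ under $\sched$. Almost every path that visits $x$ infinitely often also visits $z$ infinitely often. This is impossible if $z$ has state $\goal$. Otherwise $V(z)\leq0<V(x)$, and it contradicts convergence. So almost surely each $x\notin Z$ is visited only finitely often.

Consider a path with this property that misses $\goal$ and has $Y<\infty$. For every $k$, it eventually avoids the finitely many configurations outside $Z$ with weight in $[-k,w+Y]$. By Lemma~\ref{lem:tail}, $\limsup_tV(X_t)\leq0$ on this path. On a path that reaches $\goal$, $V(X_t)$ is eventually equal to the payoff. So $\limsup_tV(X_t)$ is almost surely at most the payoff, and the reverse Fatou lemma gives
\[V(X_0)=\limsup_t\EE[V(X_t)]\leq\EE[\limsup_tV(X_t)]\leq\PE^\sched_s[w+b].\]
\qed
\end{proof}

\begin{theorem}[Computable Schedulers for Partial Expectations]\label{thm:PE}
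There is a computable WD-scheduler that attains the value from every configuration.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:decide}, we can decide which actions are conserving and which configurations are in $Z$. In $x\in Z$, choose the first conserving action in a fixed order. In $x\notin Z$, find a shortest conserving path to $Z$ by breadth-first search, and choose its first action. The search terminates by Lemma~\ref{lem:progress}. Outside $Z$, the chosen action decreases the distance to $Z$ with positive probability. So Lemma~\ref{lem:criterion} applies.
\qed
\end{proof}

\begin{corollary}[Computable Schedulers for Conditional Expectations]\label{cor:CE}
If $\CE^{\sup}_{\sinit}$ is finite, then a computable WD-scheduler attains it.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:PB}(c), $\theta:=\CE^{\sup}_{\sinit}$ is computable and attained by some scheduler $\tsched$. Take $b=-\theta$. By \eqref{eq:bias}, $V(\sinit,0)=0$. Moreover, the schedulers that attain $\theta$ are exactly those that are optimal for bias $b$ and reach $\goal$ with positive probability. Applied to $\tsched$, this shows that some conserving path leads from $(\sinit,0)$ to $\goal$. Take a shortest one, and change the scheduler of Theorem~\ref{thm:PE} so that it follows this path in the finitely many configurations on it. The result is computable, satisfies the conditions of Lemma~\ref{lem:criterion}, and reaches $\goal$ with positive probability.
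\qed
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}(a).

\section{Realization of Computable Schedulers}\label{sec:realization}

We now prove the converse in the following form.

\begin{theorem}[Realization]\label{thm:realize}
Let $A$ be a finite set, and let $\Opt$ be a computable map from $\ZZ$ to the non-empty subsets of $A$. There are an MDP with weights in $\{-1,0,1\}$ and a state $c$ with $\Act(c)=A$ such that:
\begin{enumerate}
\item[(a)] The only end components are $\goal$ and $\fail$, and the number of states is bounded in terms of $|A|$.
\item[(b)] Every scheduler reaches each configuration $(c,w)$ with positive probability.
\item[(c)] Both for bias $0$ and for bias $-\CE^{\sup}_{\sinit}$, the set of conserving actions in $(c,w)$ is $\Opt(w)$.
\end{enumerate}
\end{theorem}

We first show that differences of values can satisfy any suitably scaled piecewise linear system of equations. Then we design a system that runs a counter machine towards increasing weights and passes its results back towards decreasing weights.

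\para{From piecewise linear systems to MDPs.}
A \emph{term} is built from variables by rational linear combinations, $\max$ and $\min$, without constants. Terms commute with multiplication by non-negative scalars. A \emph{system} consists of terms $H_1,\dots,H_d$ in the variables
\[\xi(w)=\big(\,(x_i(w+j))_{1\leq i\leq d,\ j\in\{-1,0,1\}},\ g_1(w),\dots,g_m(w)\,\big).\]
Given \emph{inputs} $g_1,\dots,g_m\colon\ZZ\to\RR$ and $\mu>0$, a \emph{$\mu$-solution} is a tuple of bounded functions $x_1,\dots,x_d\colon\ZZ\to\RR$ with
\[x_i(w)=\mu\cdot H_i(\xi(w))\qquad\text{for all }i\text{ and }w.\]
We put $x_0:=0$ and $x_{-i}:=-x_i$, and likewise for $H$. For a state $t$ and $j\in\{-1,0,1\}$, we write $[t,j]$ for an auxiliary state whose only action has weight $j$ and leads to $t$.

\begin{lemma}\label{lem:embed}
Let $\cN$ be an MDP whose only end components are $\goal$ and $\fail$, and let $r_1,\dots,r_m$ be states of $\cN$, where $m\geq1$. For every system $H_1,\dots,H_d$, there are a rational $\mu\in(0,1/2]$ and an extension of $\cN$ by states $q_k$ and $[q_k,j]$, for $|k|\leq d$ and $|j|\leq1$, with the following properties. It has no new end components, and all new weights are in $\{-1,0,1\}$. For every bias and every $\mu$-solution for the inputs $g_l=V(r_l,\cdot)$,
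\[V(q_k,w)=V(q_0,w)+x_k(w)\qquad\text{for all }k\text{ and }w.\]
\end{lemma}

\begin{proof}
Call a function \emph{convex} if it is a maximum of finitely many rational linear forms. Convex functions are closed under sums, maxima and non-negative rational multiples. By induction, every term is a difference of two convex functions, since
\[\max(P-N,\,P'-N')=\max(P+N',\,P'+N)-(N+N').\]
Write $H_i=P_i-N_i$ and put $Q:=\sum_{i=1}^d(P_i+N_i)$. Then $Q+H_k$ is convex for every $k\in\{-d,\dots,d\}$, say $Q+H_k=\max_{\ell\in\Lambda_k}\ell$. Choose $\mu\leq1/2$ so that $\mu\|\ell\|_1\leq1/(8m)$ for all these forms $\ell$, where $\|\ell\|_1$ is the sum of the absolute values of the coefficients.

State $q_k$ has one action of weight $0$ for each $\ell\in\Lambda_k$. Let $a_{ij}$ be the coefficient of $x_i(w+j)$ in $\ell$, and let $a'_l$ be that of $g_l(w)$. The action leads
\begin{itemize}
\item to $[q_i,j]$ if $a_{ij}>0$, or to $[q_{-i},j]$ if $a_{ij}<0$, with probability $\mu|a_{ij}|$,
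\item to $[q_0,j]$ with probability $\frac16-\mu\sum_i|a_{ij}|$,
\item to $r_l$ with probability $\frac1{4m}+\mu a'_l$,
\item to $\fail$ with probability $\frac14-\mu\sum_la'_l$.
\end{itemize}
This is a distribution. It gives probability $1/2$ to the states of $\cN$, so no end component is created. Hence the expected number of steps until absorption is bounded, and all values are $O(1+|w|)$.

Given a $\mu$-solution, let $f$ solve the linear equation
\[f(w)=\frac16\sum_{j=-1}^1f(w+j)+\frac1{4m}\sum_{l=1}^mg_l(w)+\mu Q(\xi(w)).\]
The coefficients of $f$ on the right sum to $1/2$, and the other terms are $O(1+|w|)$. So iteration from $0$ converges to a solution with $f(w)=O(1+|w|)$.

Assign the number $f(w)+x_k(w)$ to $(q_k,w)$. Under this assignment, action $\ell$ has the expected value
\[\frac16\sum_jf(w+j)+\frac1{4m}\sum_lg_l(w)+\mu\ell(\xi(w))=f(w)+\mu\,(\ell-Q)(\xi(w)).\]
The maximum over $\ell\in\Lambda_k$ is $f(w)+\mu H_k(\xi(w))=f(w)+x_k(w)$. So the assignment satisfies the Bellman equations, as does $V$. Therefore $D(w):=\max_k|V(q_k,w)-f(w)-x_k(w)|$ satisfies $D(w)\leq\frac12\max_{|j|\leq1}D(w+j)$. Since $D(w)=O(1+|w|)$, iterating this inequality gives $D=0$.
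\qed
\end{proof}

\para{Counter machines.}
A \emph{counter machine} has finitely many control states and finitely many counters over $\NN$. Each control state $q$ tests one counter $\iota(q)$. If this counter is zero, the machine moves to a state $q^0$ and adds a vector $\Delta^0_q$ to the counters. Otherwise, it moves to $q^1$ and adds $\Delta^1_q$. These vectors have entries in $\{-1,0,1\}$, and we only consider runs on which the counters stay non-negative. Counter machines are Turing complete \cite{Minsky}.

Represent the control state $q$ by the unit vector $e=\mathbf{1}_q$ and the counters by a vector $v$. The terms $t^1_q:=\min(e_q,v_{\iota(q)})$ and $t^0_q:=e_q-t^1_q$ indicate the transition that is taken. So one step of the machine is described by the vector of terms
\begin{equation}\label{eq:step}
F(e,v):=\Big(\sum_{q,i}t^i_q\,\mathbf{1}_{q^i},\ \ v+\sum_{q,i}t^i_q\,\Delta^i_q\Big).
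\end{equation}

\para{Sending results back.}
Let $L\subseteq\NN$ be decidable, with characteristic function $\chi$. We will simulate step $n$ of a machine at weight $n$. The bit $\chi(n)$ then becomes known only at a much larger weight, and must travel back through finitely many variables. To this end, we split time into phases. During each phase, the machine computes the bits for the whole previous phase and loads them onto one of two stacks. The stacks are operated \emph{backwards} in time, so the bits are unloaded where they are needed.

Label each control state with two letters, one for each of the \emph{tracks} $0$ and $1$, from the alphabet $\{\mathsf{start},\mathsf{wait},\mathsf{pop},\mathsf{push}_0,\mathsf{push}_1\}$. The following lemma is proved in Appendix~\ref{app:schedule}.

\begin{lemma}\label{lem:schedule}
There is a labeled counter machine with the following property. For every decidable $L$, it has an infinite run for which there are times $0=n_{-1}=n_0<n_1<\cdots$ such that, in each \emph{phase} $[n_j,n_{j+1})$ with $j\geq0$:
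\begin{enumerate}
\item[(a)] Track $j\bmod2$ shows $\mathsf{pop}$ at all times.
\item[(b)] After deleting all letters $\mathsf{wait}$, the other track shows
\[\mathsf{push}_{\chi(n_j-1)}\ \mathsf{push}_{\chi(n_j-2)}\ \cdots\ \mathsf{push}_{\chi(n_{j-1})}\ \mathsf{start},\]
and $\mathsf{start}$ occurs at time $n_{j+1}-1$.
\end{enumerate}
\end{lemma}

Encode a stack $\gamma=\gamma_1\cdots\gamma_k\in\{0,1\}^*$, with top $\gamma_1$, by $\code(\gamma):=\sum_i2\gamma_i3^{-i}$. This number lies in $[2/3,1)$ if the top is $1$, and in $[0,1/3)$ otherwise. For $z=(z_1,z_2)$, define the terms
\begin{align*}
\topp(z)&:=\max(0,\min(z_1,3z_2-z_1)), & G_{\mathsf{wait}}(z)&:=z,\\
G_{\mathsf{pop}}(z)&:=(z_1,\,3z_2-2\topp(z)), & G_{\mathsf{push}_p}(z)&:=(z_1,\,(z_2+2pz_1)/3).
\end{align*}
Let $z=u\cdot(1,\code(\gamma))$ with $u>0$. Then $\topp(z)$ is $u$ if the top of $\gamma$ is $1$, and $0$ otherwise. Further, $G_a(z)=u\cdot(1,\code(\gamma'))$, where $\gamma'$ results from executing $a$ on $\gamma$. (Popping leaves the empty stack unchanged.) In particular, $G_a(z)\in[0,u]^2$.

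\begin{proposition}\label{prop:signal}
For every decidable $L\subseteq\NN$, there is a system with one input $\spike$ and a variable $\out$ with the following property. Let $\spike(0)=\kappa>0$ and $\spike(w)=0$ for $w\neq0$. Then, for every $\mu\in(0,1/2]$, there is a $\mu$-solution that vanishes on $w<0$ and satisfies
\[\out(w)>0\ \text{ for }w\in L,\qquad\out(w)=0\ \text{ for }w\notin L.\]
The number of variables does not depend on $L$.
\end{proposition}

\begin{proof}
Let $(e^n,v^n)$ represent the run of Lemma~\ref{lem:schedule} at time $n$. The variables are the entries of $e$ and $v$, two pairs $z^0$ and $z^1$, and $\out$. Let $E^i_a$ be the sum of the $e_q$ over the control states $q$ that show $a$ on track $i$. With componentwise minima, the equations are
\begin{align}
(e,v)(w)&=\mu\Big(F\big((e,v)(w-1)\big)+\spike(w)\cdot(e^0,v^0)\Big),\label{eq:up}\\
z^i(w)&=\mu\Big(E^i_{\mathsf{start}}(w)\cdot(1,0)+\sum_{a\neq\mathsf{start}}\min\big(E^i_a(w),\,G_a(z^i(w+1))\big)\Big),\label{eq:down}\\
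\out(w)&=\mu\sum_{i=0}^1\min\big(E^i_{\mathsf{pop}}(w),\,\topp(z^i(w+1))\big).\label{eq:out}
\end{align}
We exhibit the solution. Set all variables to $0$ for $w<0$. For $n\geq0$, put $h_n:=\kappa\mu^{n+1}$ and $(e,v)(n):=h_n\cdot(e^n,v^n)$. This is bounded because the counters grow at most linearly. It satisfies \eqref{eq:up} because $F$ commutes with scaling. Thus $E^i_a(n)$ is $h_n$ if track $i$ shows $a$ at time $n$, and $0$ otherwise.

Let $k\geq n$ be the first time at which track $i$ shows $\mathsf{start}$. Let $\gamma^i(n)$ be the stack obtained from the empty stack by executing the letters of track $i$ at the times $k-1,k-2,\dots,n$, in this order. Put
\[z^i(n):=\mu^{k-n+1}h_k\cdot\big(1,\code(\gamma^i(n))\big).\]
This is bounded, and we check \eqref{eq:down}. All vectors $G_a(z^i(w+1))$ are non-negative, so every summand with $E^i_a(w)=0$ vanishes. This settles the case $w<0$ and the case that the letter at time $w$ is $\mathsf{start}$. If the letter at time $n\geq0$ is $a\neq\mathsf{start}$, then both entries of $G_a(z^i(n+1))$ are at most $\mu^{k-n}h_k\leq h_n$. So the right-hand side is $\mu G_a(z^i(n+1))=z^i(n)$.

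Finally, define $\out$ by \eqref{eq:out}. It is bounded and vanishes for $w<0$. Let $n\in[n_j,n_{j+1})$ and $i=j\bmod2$. Only track $i$ shows $\mathsf{pop}$ at time $n$. Read backwards, phase $j+1$ starts with the empty stack on this track and pushes $\chi(n_j),\dots,\chi(n_{j+1}-1)$. The times $n_{j+1}-1,\dots,n+1$ then pop one bit each. So the top of $\gamma^i(n+1)$ is $\chi(n)$, and $\out(n)>0$ if and only if $\chi(n)=1$.
\qed
\end{proof}

\para{Assembling the MDP.}

\begin{proof}[of Theorem~\ref{thm:realize}]
We make the construction work for every bias $-\theta$ with $\theta\in[0,1/2]$. Let $\cN$ consist of $\goal$, $\fail$, a state $r$, and the states $[r,\pm1]$. State $r$ has two actions of weight $0$, leading to $\goal$ and to $\fail$. Its value is $g(w)=\max(w-\theta,0)$. So $g(w-1)$, $g(w)$ and $g(w+1)$ are available as inputs. Introduce two variables by
\begin{align*}
\delta(w)&=\mu\big(g(w+1)-2g(w)+g(w-1)\big),\\
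\spike(w)&=\mu\max\big(0,\,\delta(w)-\delta(w-1)\big).
\end{align*}
Then $\delta(0)=\mu(1-\theta)$, $\delta(1)=\mu\theta$, and $\delta$ is zero elsewhere. As $\theta\leq1/2$, we get $\spike(0)=\mu^2(1-\theta)>0$, and $\spike$ is zero elsewhere.

For each $\alpha\in A$, add two copies of the system of Proposition~\ref{prop:signal}, both using this variable $\spike$. The first is for $\{n\geq0:\alpha\notin\Opt(n)\}$. The second is for $\{n\geq1:\alpha\notin\Opt(-n)\}$ and is mirrored, that is, $w-1$ and $w+1$ are exchanged. Add a variable $x_{k(\alpha)}$ that equals $\mu$ times the sum of their outputs. For every $\mu\in(0,1/2]$, the combined system has a $\mu$-solution in which $x_{k(\alpha)}(w)\geq0$, with equality if and only if $\alpha\in\Opt(w)$.

Apply Lemma~\ref{lem:embed}. Add the state $c$, in which each $\alpha\in A$ has weight $0$ and leads to $q_{-k(\alpha)}$. In $(c,w)$, action $\alpha$ has the value $V(q_0,w)-x_{k(\alpha)}(w)$. Since $\Opt(w)$ is non-empty, it is the set of conserving actions.

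Next, add a state $t$ whose only action has weight $0$ and leads to $[t,-1]$, $[t,1]$ and $c$ with probability $1/3$ each. Let the integer $K$ bound the expected number of steps from $t$ to absorption under all schedulers, and put $\varepsilon:=1/(4K+1)$. The only action of $\sinit$ has weight $0$. It leads to $t$ with probability $\varepsilon$, to $[\goal,1]$ with probability $(1-\varepsilon)/4$, and to $\goal$ otherwise. Remove unreachable states. Now (a) and (b) hold.

Every scheduler reaches $\goal$ with probability at least $1-\varepsilon$. Its partial expectation differs from $(1-\varepsilon)/4$ by at most $\varepsilon K=(1-\varepsilon)/4$. Hence $\CE^{\sup}_{\sinit}\in[0,1/2]$, and (c) follows.
\qed
\end{proof}

By \eqref{eq:bias}, a scheduler that maximizes the conditional expectation is optimal for the bias $-\CE^{\sup}_{\sinit}$. So Theorem~\ref{thm:main}(b) is the case $\Opt(w)=\{\varphi(w)\}$. Together with Corollary~\ref{cor:decide}, we obtain the following characterization.

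\begin{corollary}\label{cor:char}
A map from $\ZZ$ to the non-empty subsets of a finite set lists the conserving actions, for bias $0$, of a state in some MDP with finite values if and only if it is computable.
\end{corollary}

\begin{corollary}
For every computable $T\colon\NN\to\NN$, there is an MDP with finite optimal values in which no optimal scheduler can be evaluated in time $T(n)$ on paths of length $n$.
\end{corollary}

\begin{proof}
In the MDP for $\varphi$, a path to $(c,w)$ of length $2|w|+2$ is easy to write down. So such a scheduler would compute $\varphi$ within a computable time bound that depends only on $T$ and $|w|$. By diagonalization, some computable $\varphi\colon\ZZ\to\{\alpha,\beta\}$ cannot be computed within any constant multiple of this bound.
\qed
\end{proof}

\section{Transfer to One-Counter MDPs and Games}\label{sec:counter}

A \emph{one-counter game} is given like an MDP with weights in $\{-1,0,1\}$ and without a goal state, but each state belongs to one of two players, Max and Min. The weights are added to a counter, and the play \emph{terminates} when the counter is $0$. Max maximizes and Min minimizes the probability of termination. If one player owns all states, we speak of a maximizing or minimizing \emph{one-counter MDP}. Splitting larger weights into unit steps shows that solvency games are a special case.

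These games are determined, and we write $V(s,n)$ for the value from state $s$ with counter value $n$. The function $V$ is computable \cite[Theorem~3.1]{BBEK13}. An action is \emph{conserving} if the expected value of its successor equals the current value. Min always has an optimal strategy, but Max need not \cite{BBEK13}. The proofs for this section are in Appendix~\ref{app:counter}.

\begin{theorem}\label{thm:games}
For every one-counter game, the following hold.
\begin{enumerate}
\item[(a)] Given $(s,n)$ and $\theta\in\QQ$, the sign of $V(s,n)-\theta$ is computable, and so is the set of conserving actions in $(s,n)$.
\item[(b)] Min has a computable optimal strategy that is deterministic and depends only on the current configuration.
\item[(c)] The set of configurations from which Max has an optimal strategy is decidable. One computable deterministic strategy is optimal from all of them.
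\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ocrealize}
Let $\Opt$ be a computable map from the positive integers to the non-empty subsets of a finite set. There are a maximizing and a minimizing one-counter MDP, each with a state $c$ whose conserving actions at every counter value $n\geq1$ are exactly those in $\Opt(n)$.
\end{theorem}

\para{Limits of the upper bound.}
A \emph{two-counter MDP} has weights in $\{-1,0,1\}^2$ and terminates when one of its counters is $0$. Its windows no longer have borders of bounded size, and Example~\ref{ex:ties} can be reproduced.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item[(a)] There is a two-counter MDP in which some scheduler maximizes the termination probability, but no computable scheduler does.
\item[(b)] No algorithm maps every MDP with integer weights and $\PE^{\sup}_{\sinit}<\infty$ to a program for a scheduler that attains this value.
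\end{enumerate}
\end{proposition}

\section{Conclusion}

The schedulers needed to optimize partial and conditional expectations with integer weights are exactly the computable weight-based ones, and the same characterization describes the optimal decisions in one-counter MDPs. The upper bound holds because finitely many values separate small weights from large ones. The lower bound shows that these few values can still carry the result of any terminating computation. We do not know how few states suffice for Theorem~\ref{thm:realize}. It is also open whether Theorem~\ref{thm:games} extends to concurrent games, where neighboring values are no longer related by finitely many rational linear maps.

\appendix

\section{Exact Representation of Optimal Values}\label{app:windows}

\begin{proof}[of Lemma~\ref{lem:tail}]
Let $\cM'$ extend $\cM$ by a new goal state, and by an action of weight $0$ that leads there from every state. The old states $\goal$ and $\fail$ become ordinary states. This creates no positively weight-divergent end component. By Theorem~\ref{thm:PB}(a), there is an integer $k\geq1$ such that all partial expectations in $\cM'$, from all states, are at most $k/2$.

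Given a scheduler $\sched$ for $\cM$, follow it in $\cM'$ and move to the new goal as soon as the accumulated weight is at least $k$. This has partial expectation at least $k\cdot\Pr^\sched_s(Y\geq k)$. Hence $\Pr^\sched_s(Y\geq k)\leq1/2$. When the weight first reaches $k$, it is below $K:=k+W$. Induction on $n$ gives $\Pr^\sched_s(Y\geq nK)\leq2^{-n}$. The remaining claims follow from $V(s,w)\leq\sup_\sched\EE^\sched_s[\max(w+b+Y,0)]$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:window}]
Consider the finite MDP on $I_n\cup B_n$ in which each stopping configuration $z$ is absorbing and earns the reward $V(z)$ in every step. All other rewards are $0$. The mean payoff is $V(z)$ on paths that stop at $z$, and $0$ on paths that never stop. Some memoryless deterministic $\tau$ maximizes the expected mean payoff from all configurations \cite[Chapter~9]{Puterman}. Let $U$ be its value. Then $U(x)$ is the right-hand side of the claimed equation.

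In $\cM$, the positive part of the payoff is integrable by Lemma~\ref{lem:tail}, so we may condition on the path up to its stop. A path that never stops has payoff $0$. After a stop at $z$, the expected payoff is at most $V(z)$. Hence $V\leq U$. Following $\tau$ and continuing $\varepsilon$-optimally after the stop shows $V\geq U-\varepsilon$ for every $\varepsilon>0$. So $V=U$. Since $U(x)$ is the average of $U$ over the successors of $x$ under $\tau$, the actions of $\tau$ are conserving.
\qed
\end{proof}

\section{Realization of Computable Schedulers}\label{app:schedule}

\begin{proof}[of Lemma~\ref{lem:schedule}]
The machine keeps the parity $i$ of the current phase in its control state. It has counters $D_0$, $D_1$, $N$ and $N'$, a counter holding the index of a program for $\chi$, and working counters for a universal subroutine. Initially, $i=0$ and all counters except the index are $0$.

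All control states of parity $i$ show $\mathsf{pop}$ on track $i$. Their transitions add $1$ to $D_i$ in addition to their other effects. Unless stated otherwise, they show $\mathsf{wait}$ on track $1-i$. A phase executes the following program.
\begin{enumerate}
\item While $D_{1-i}>0$: decrement $D_{1-i}$ and increment $N'$; compute $p=\chi(N+D_{1-i})$, restoring all counters that the subroutine uses; pass through one state that shows $\mathsf{push}_p$ on track $1-i$.
\item Set $N:=N'$.
\item Pass through one state that shows $\mathsf{start}$ on track $1-i$. Its transition changes the parity and leads to instruction 1.
\end{enumerate}
Each phase is finite because $\chi$ is total. Let $n_j$ be the time at which phase $j$ begins. By induction, at this time $D_i=0$, $D_{1-i}=n_j-n_{j-1}$, and $N=N'=n_{j-1}$. So the loop handles the arguments $n_j-1,\dots,n_{j-1}$ in this order.
\qed
\end{proof}

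\section{Transfer to One-Counter MDPs and Games}\label{app:counter}

\subsection{Computable Strategies}

We prove Theorem~\ref{thm:games} for a game $\cG$. Let $X_t$ be the configuration after $t$ steps, where terminated configurations are absorbing and have value $1$.

\begin{proof}[of parts (a) and (b)]
Stop the game when the counter is $0$ or $n+1$, with the value of the last configuration as payoff. Plays that never stop have payoff $0$. As in Lemma~\ref{lem:window}, this is a finite mean-payoff game. Both players have optimal memoryless deterministic strategies in it \cite{LL69}. Each player can follow such a strategy in $\cG$ and continue $\varepsilon$-optimally after the stop. So the finite game has value $V$.

Let $y_n$ consist of $(V(s,n))_{s\in S}$ and $1$. Each pair of memoryless deterministic strategies in the finite game yields a rational matrix $A$ of stopping probabilities, and an optimal pair satisfies $y_n=Ay_{n+1}$. Now (a) follows from Lemma~\ref{lem:rank}, as in Corollary~\ref{cor:decide}.

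For (b), Min chooses the first conserving action. Then $V(X_t)$ is a non-negative supermartingale against every strategy of Max. So the termination probability is at most $V(X_0)$.
\qed
\end{proof}

\begin{proof}[of part (c)]
Let $\cG'$ be the game on configurations in which both players are restricted to conserving actions. In $\cG'$, the process $V(X_t)$ is a bounded martingale, so
\begin{equation}\label{eq:deficit}
\Pr(\text{termination})=V(X_0)-\EE[\lim_tV(X_t);\ \text{no termination}].
\end{equation}
Let $\Phi$ be the event that the play terminates or $V(X_t)\to0$. Let $R$ be the set of configurations from which Max can ensure $\Phi$ almost surely in $\cG'$. Since $\Phi$ does not depend on finite prefixes, a strategy that ensures it never leaves $R$. Likewise, the conserving actions of Min do not leave $R$.

\emph{Optimal strategies exist only in $R$.}
Let a strategy of Max be optimal from $x$. Against any strategy of Min that uses only conserving actions, $V(X_t)$ is a supermartingale and the termination probability is at least $V(x)$. So Max almost surely uses only conserving actions, and $\Phi$ holds almost surely by \eqref{eq:deficit}. Hence $x\in R$.

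\emph{The set $R$ is decidable.}
Let $R_n:=\{s:(s,n)\in R\}$. Call a configuration \emph{settled} if it is terminated or has value $0$. Settled configurations are in $R$. A play that stays forever in unsettled configurations with counter at most $n$ violates $\Phi$. So $s\in R_n$ if and only if, from $(s,n)$ in $\cG'$, Max can ensure almost surely that the play reaches a settled configuration or $R_{n+1}\times\{n+1\}$, and does so before it meets any other configuration with counter $n+1$. This is an almost-sure reachability question in a finite game, which we can construct by (a). Hence $R_n=\psi_n(R_{n+1})$ for maps $\psi_n\colon2^S\to2^S$ that can be computed from $n$.

The images of $\psi_n\circ\cdots\circ\psi_k$ decrease with $k$ and stabilize at a set $J_n$. We have $R_n\in J_n$ and $\psi_n(J_{n+1})=J_n$. So $|J_n|$ is non-decreasing, and equal to a constant $\rho$ from some $m$ on. For $n\geq m$, the map $\psi_n$ is then a bijection from $J_{n+1}$ to $J_n$. Store $m$, $\rho$ and $R_0,\dots,R_m$. Given $n>m$, compute $J_n$ by increasing $k$ until the image has $\rho$ elements. Then $R_n$ is the unique element of $J_n$ that $\psi_m\circ\cdots\circ\psi_{n-1}$ maps to $R_m$.

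\emph{A computable strategy is optimal from $R$.}
Let $\cG''$ be the restriction of $\cG'$ to $R$ and to the actions that stay in $R$. Its moves are decidable, and by \eqref{eq:deficit} it has value $V$. In both $\cG$ and $\cG''$, the values for termination within $t$ steps converge to $V$ as $t\to\infty$. Indeed, their limit is at most $V$ and satisfies the Bellman equations, so the argument for (b) shows that it is also at least $V$. These finite-horizon values and their deterministic optimal strategies can be computed exactly.

Max plays in rounds. At the start of a round in $x\in R$ with $V(x)>0$, she searches for a finite-horizon strategy in $\cG''$ that guarantees termination with probability above $V(x)/2$, and follows it. If $V(x)=0$, the round is a single step of $\cG''$. Suppose that Min uses a non-conserving action in a configuration $z$. Then the expected value of the successor is $V(z)+\gamma$ with $\gamma>0$. In this case Max abandons the rounds and searches for a finite-horizon strategy in $\cG$ that is $\gamma$-optimal from the successor. This secures termination with probability at least $V(z)$, conditioned on Min's action. The whole strategy is computable.

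Call the play \emph{open} until it terminates or Min uses a non-conserving action. Freeze $V(X_t)$ at that moment, at $1$ or at $V(z)$, respectively. This gives a bounded martingale. So, for every $k$, the termination probability is at least $V(X_0)-d_k$, where
\[d_k:=\EE[V(\text{configuration after round }k);\ \text{the play is still open}].\]
Consider a round from $x$. Move the probability that Min gives to non-conserving actions to conserving ones. This does not decrease the probability of any open path, and it yields a strategy in $\cG''$. Against that strategy, the open paths at the end of the round contribute $V(x)$ minus the probability of termination in the round, which leaves at most $V(x)/2$. Hence $d_{k+1}\leq d_k/2$, and the strategy is optimal.
\qed
\end{proof}

\subsection{Realization with One and Two Counters}

\begin{proof}[of Theorem~\ref{thm:ocrealize}]
We use the construction of Lemma~\ref{lem:embed} with other input states. In the maximizing case, $\fail$ loops with weight $0$. The only input state decrements the counter and moves to $\fail$. At counter values $n\geq1$, its value is the indicator function of $n=1$.

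In the minimizing case, we maximize the probability of non-termination and take this as the value. Now $\fail$ decrements forever, so it again has value $0$. The first input state loops with weight $0$. The second decrements the counter and moves to the first. The difference of their values is the indicator function of $n=1$.

In both cases, this indicator function serves as $\spike$. For each action $\alpha$, take the system of Proposition~\ref{prop:signal} for $\{n-1:\alpha\notin\Opt(n)\}$, and shift its solution by one. The shifted solution vanishes at $n=0$. This agrees with the boundary condition, as all states have the same value at $n=0$. In the proof of Lemma~\ref{lem:embed}, let $f(0)$ be this common value and impose the equations only for $n\geq1$. The proof is otherwise unchanged, with $D(0)=0$. Finally, action $\alpha$ leads from $c$ to the state that represents the negative of its output variable.
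\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:limits}]
(a) Fix a counter machine with two control states $\mathit{acc}$ and $\mathit{rej}$ that it never leaves, such that no decidable set separates the accepted from the rejected inputs. It starts in control state $e^0$ with its input in the first counter and $0$ in the others. Let $F$ be as in \eqref{eq:step}.

We use functions of $(n_1,n_2)$ with $n_1,n_2\geq1$, extended by $0$ to the axes. The previous proof applies to such functions, with the five shifts $(0,0)$, $(\pm1,0)$ and $(0,\pm1)$, and with $1/10$ in place of $1/6$. The input $g_l$ is the indicator function of $n_l=1$. It is the value of a state that decrements counter $l$ and moves to $\fail$. Omitting arguments equal to $(n_1,n_2)$, consider the system
\begin{align*}
U&=\mu\big(U(n_1-1,n_2)+\min(g_1,g_2)\big),\\
N&=\mu\big(N(n_1-1,n_2)+U(n_1-1,n_2)\big),\\
(e,v)&=\mu\big(F((e,v)(n_1,n_2-1))+(U\cdot e^0,\ N\cdot\mathbf{1}_1)\big),\\
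o&=\mu\big(o(n_1,n_2+1)+e_{\mathit{acc}}-e_{\mathit{rej}}\big).
\end{align*}
It has the following bounded solution. For $n_2=1$, we have $U=\mu^{n_1}$ and $N=(n_1-1)\mu^{n_1}$, and both are $0$ elsewhere. The vector $(e,v)$ is $\mu^{n_1+n_2}$ times the machine configuration after $n_2-1$ steps on input $n_1-1$. Finally,
\[o(n_1,n_2)=\sum_{k\geq n_2}\mu^{k-n_2+1}\,(e_{\mathit{acc}}-e_{\mathit{rej}})(n_1,k).\]
So $o(n_1,1)$ is positive if $n_1-1$ is accepted, and negative if it is rejected.

Start with the counters $(1,1)$, increment the first counter a geometrically distributed number of times, and move to a state $c$. Its two actions lead to the states that represent $o$ and $-o$. Almost every play terminates or reaches $\fail$, so every conserving scheduler is optimal. The choices of an optimal scheduler in $c$ separate the accepted from the rejected inputs. Hence it is not computable.

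(b) Given a counter machine with such states $\mathit{acc}$ and $\mathit{rej}$ and an input, take the equations for $\delta$ and $\spike$ from the proof of Theorem~\ref{thm:realize}, equation \eqref{eq:up}, and
\[o(w)=\mu\big(o(w+1)+e_{\mathit{acc}}(w)-e_{\mathit{rej}}(w)\big).\]
As in (a), $o(0)$ is positive if the machine accepts and negative if it rejects. The construction of Lemma~\ref{lem:embed} is effective. Add an initial state with two actions of weight $0$ that lead to the states representing $o$ and $-o$. An algorithm as in the statement would yield an optimal first action, and so separate the accepted from the rejected inputs.
\qed
\end{proof}

\end{document}
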